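\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cHom}{\operatorname{\mathcal H\mathit{om}}}
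\newcommand{\cMor}{\operatorname{\mathcal M\mathit{or}}}

\begin{document}
\title{Non-commutative torsors\\ for the logarithmic flat topology.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato described log flat $G$-torsors, locally for the classical flat topology, by conjugacy classes of homomorphisms $\mu_n^r\to G$, for $GL_m$ and for certain commutative groups $G$. We prove that for a flat group scheme locally of finite presentation this description is valid if and only if all these conjugacy classes are reduced. We also determine all finite group schemes, flat or not, over a locally Noetherian base for which it is valid. In characteristic zero it is valid for every group scheme of finite presentation.
\end{abstract}

{\bf Contents}

\medskip

\S\ref{sec:basic}. Basic facts.

\S\ref{sec:hom}. Spaces of homomorphisms.

\S\ref{sec:ind}. Induced torsors.

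\S\ref{sec:flat}. Flat groups.

\S\ref{sec:finite}. Finite groups.

\S\ref{sec:zero}. Characteristic zero.

\section*{Introduction.}

Let $X$ be an fs log scheme, let $\ep\colon X^{\log}_{\fl}\to X^{\cl}_{\fl}$ be the projection from its log flat site to its classical flat site, and let $G$ be a group scheme over the underlying scheme of $X$. Extracting $n$-th roots of $r$ sections of $M^{\gp}$ produces a $\mu_n^r$-torsor, which can be pushed out along any homomorphism $\mu_n^r\to G$. This defines a map
$$\kappa\colon \cK(G)\to R^1\ep_*G,$$
where $\cK(G)$ is a sheaf of conjugacy classes of homomorphisms (\ref{kappa}). For commutative $G$,
$$\cK(G)=\varinjlim_n\cHom(\mu_n,G)\otimes_{\Z}(\mathbb G_{m,\log}/\Gm).$$
Kato proved that $\kappa$ is bijective if $X$ is locally Noetherian and $G$ is commutative and either finite flat or smooth affine (\cite{K} Theorem 4.1). He obtained the corresponding result for $GL_m$ (\cite{K} Theorem 6.2; see also \cite{Ni}). Zhao extended the first result to all smooth commutative groups (\cite{Z1} Theorem 3.14), and studied $R^2\ep_*G$ in \cite{Z1}, \cite{Z2}.

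We ask for which groups, commutative or not, $\kappa$ is bijective. The answers are as follows.

\medskip

(A) Let $G$ be flat and locally of finite presentation, and let $X$ be arbitrary. Then $\kappa$ is surjective if and only if $\cHom(\mu_n,G)$ is smooth for all $n$. It is injective if and only if all conjugacy classes in the geometric fibres of all $\cHom(\mu_n^r,G)$ are open. It is bijective if and only if all these classes are reduced (Theorem \ref{thm:flat}). The last condition holds, for example, if each geometric fibre of $G$ is an extension of a nilpotent group by a smooth group.

(B) Let $X$ be locally Noetherian and let $G$ be finite, but not necessarily flat. Then $\kappa$ is bijective if and only if $G$ is flat along its unit section and each geometric fibre is an extension of a nilpotent group by an \'etale group (Theorem \ref{thm:finite}).

(C) Over $\Q$, $\kappa$ is bijective for every $G$ of finite presentation, flat or not (Theorem \ref{thm:zero}).

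\medskip

We give no criterion for groups which are neither flat nor finite when some residue characteristic is positive.

Log flat torsors under non-commutative finite flat groups were shown to be representable by Gillibert and Zhao \cite{GZ}, and were compared with torsors on root stacks by Mehidi \cite{Me}. The closest earlier work on their local classification is that of Biswas and Borne \cite{BB}. They consider torsors on a tame stack under an affine algebraic group over a field. They prove that such a torsor is determined fppf locally by its restriction to a residual gerbe if the group is commutative or the restriction is trivial (\cite{BB} 3.13, 3.15). They also record examples of Rydh in which this fails for non-commutative finite groups. Corollary \ref{cor:residue} characterizes the flat groups with this property in the log flat setting. For smooth affine groups, closely related lifting theorems on stacks are found in \cite{AHR} and \cite{W}, and we do not claim that case as new. Among our tools, \ref{prop:hom} (1) is due to Romagny \cite{Ro} for affine $G$, and \ref{lem:luna} is a form of Luna's fundamental lemma (cf.\ \cite{Ry}).

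\section{Basic facts.}\label{sec:basic}

Here we define $\kappa$ and express its surjectivity and injectivity in terms of equivariant torsors on schemes.

\begin{para}
{\it Notation.} The sites $X^{\log}_{\fl}$ and $X^{\cl}_{\fl}$ are those of \cite{K}. The underlying category of both consists of all fs log schemes over $X$. Throughout, $G$ is a group scheme locally of finite presentation over the underlying scheme of $X$. With the inverse image log structure, it defines a sheaf on $X^{\log}_{\fl}$ (\cite{K} 3.1). Torsors under $G$ are right torsors, and ``classical'' refers to the usual fppf topology. The sheaf of pointed sets $R^1\ep_*G$ on $X^{\cl}_{\fl}$ is associated to $T\mapsto H^1(T^{\log}_{\fl},G)$.

A geometric point is a morphism from the spectrum of an algebraically closed field, which is always denoted by $k$. An fppf neighbourhood of a geometric point $t$ of $T$ is a flat $T$-scheme, locally of finite presentation, with a lifting of $t$. It carries the inverse image log structure.

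For a finite abelian group $C$, put $D(C)=\Spec\Z[C]$. An action of $D(C)$ on a module or on an affine scheme is the same as a $C$-grading. The Hochschild cohomology of a $D(C)$-module vanishes in positive degrees (\cite{SGA3} I, 5.3.3).
\end{para}

\begin{para}\label{equiv}
{\it Equivariant torsors.} Let $T$ be an fs log scheme over $X$ with a chart $P\to M_T$, and let $P\to Q$ be of Kummer type. We always take $P$ and $Q$ to be fs monoids with no non-trivial units. Put
$$T_Q=T\otimes_{\Z[P]}\Z[Q],\qquad H_Q=D(Q^{\gp}/P^{\gp}).$$
For $Q=P^{1/n}$ we write $T_n$ and $H_n$. Thus $H_n\cong\mu_n^r$, where $r$ is the rank of $P^{\gp}$.

The morphism $T_Q\to T$ is an $H_Q$-torsor for the log flat topology (\cite{K}, proof of 2.5). Hence the category of $G$-torsors on $T^{\log}_{\fl}$ which become classical on $T_Q$ is equivalent to the category of classical $G$-torsors on the scheme $T_Q$ with a compatible action of $H_Q$. We call the latter {\it equivariant torsors}. If $T$ is quasi-compact, every $G$-torsor on $T^{\log}_{\fl}$ becomes classical on some $T_n$. Indeed, it is trivial on a quasi-compact covering, and this covering becomes a classical one over some $T_n$ (\cite{K} 2.5, 2.7 (2) and the proof of 4.6).

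For a homomorphism $\rho\colon H_Q\to G$ over $T$, let $E_\rho$ be the $G$-torsor induced from $T_Q\to T$. The corresponding equivariant torsor is $T_Q\times G$ with the action
$$h(z,g)=(hz,\rho(h)^{-1}g).$$
\end{para}

\begin{para}\label{residue}
{\it Residues.} The chart is {\it neat} at a geometric point $t$ if $P\to(M_T/\cO_T^\times)_t$ is bijective. Such a chart exists on an \'etale neighbourhood of $t$. If the chart is neat at $t$, there is exactly one $k$-point $o$ of $T_Q$ over $t$. All elements of $Q\smallsetminus\{1\}$ vanish at $o$, and $H_Q$ fixes $o$.

Let $E$ be an equivariant torsor on $T_Q$ and let $e$ be a $k$-point of $E$ over $o$. The equation $he=e\rho_0(h)^{-1}$ defines a homomorphism $\rho_0\colon H_Q\to G_k$ over $k$, which we call the {\it residue} of $E$ at $t$. It is well defined up to $G(k)$-conjugacy and is compatible with enlarging $Q$. The residue of $E_\rho$ is the fibre $\rho_t$.
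\end{para}

\begin{para}\label{kappa}
{\it The map $\kappa$.} Put $\Lambda(T)=\Gamma(T,M_T^{\gp}/\cO_T^\times)\otimes\Q/\Z$. The first factor is torsion free, so for a finite abelian group $C$ we have
$$\Hom(C,\Lambda(T))=\varinjlim_n\Hom_{\Spec\Z}(\mu_n,D(C))\otimes\Gamma(T,M_T^{\gp}/\cO_T^\times).$$
The Kummer sequence maps this group to $\Gamma(T,R^1\ep_*D(C))$, functorially in $C$ and $T$ (\cite{K} 4.3). For a finite subgroup $C\subset\Lambda(T)$, let $\theta_C$ be the image of the inclusion. Let $\cK(G)$ be the sheaf on $X^{\cl}_{\fl}$ associated to
$$T\mapsto\varinjlim_{C\subset\Lambda(T)}\Hom_T(D(C),G)/G(T),$$
where $G(T)$ acts by conjugation. We define $\kappa$ by $\rho\mapsto\rho_*\theta_C$. For commutative $G$ this is the map of \cite{K} 4.3.

Suppose $T$ has a chart $P$, and let $C$ be the image of $(P^{1/n})^{\gp}/P^{\gp}$ in $\Lambda(T)$. A homomorphism $\rho\colon H_n\to G$ defines a section of $\cK(G)$ by restriction to $D(C)$, and $\kappa$ sends this section to the class of $E_\rho$. Every section of $\cK(G)$ over $T$ is fppf locally of this form, because $P^{\gp}\to M_T^{\gp}/\cO_T^\times$ is a surjection of sheaves. If the chart is neat at some point of $T$, then $D(C)=H_n$. Note also that $D(C')\to D(C)$ is faithfully flat for $C\subset C'$. These remarks give the following.
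\end{para}

\begin{lem}\label{lem:SI}
The map $\kappa$ is surjective (resp.\ injective) if and only if the condition {\rm (S)} (resp.\ {\rm (I)}) below holds for every $T$ over $X$, every geometric point $t$ of $T$, and every chart of $T$ which is neat at $t$.

{\rm (S)} Any $G$-torsor on $T^{\log}_{\fl}$ becomes isomorphic, on some fppf neighbourhood of $t$, to $E_\rho$ for some $n$ and some $\rho\colon H_n\to G$ defined on that neighbourhood.

{\rm (I)} If $\rho,\rho'\colon H_n\to G$ are homomorphisms over $T$ with $E_\rho\cong E_{\rho'}$, then $\rho$ and $\rho'$ are conjugate on some fppf neighbourhood of $t$.
\end{lem}

\begin{para}\label{conv}
To test (S) and (I), we shall construct schemes $T$ with a homomorphism $P\to\cO_T$ over a strictly local $X$-scheme. Let $P_0$ be a chart of the inverse image of $M_X$ on this strictly local scheme, neat at the closed point. We regard $T$ as a log scheme over $X$ by means of the chart $P_0\times P$, and we replace $Q$ by $P_0\times Q$. This changes neither the scheme $T_Q$ nor the group $H_Q$, so we omit $P_0$ from the notation.
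\end{para}

\section{Spaces of homomorphisms.}\label{sec:hom}

In \S\ref{sec:hom}--\S\ref{sec:flat}, $G$ is flat. In this section $H=D(C)$ for a finite abelian group $C$.

\begin{para}\label{tangent}
Weil restriction along a finite locally free morphism preserves algebraic spaces (\cite{SP} 05YF). Hence $\cH=\cHom(H,G)$ is an algebraic space, locally of finite presentation over $X$. The group $G$ acts on it by conjugation.

Let $\rho\colon H\to G_k$ be a geometric point of $\cH$, let $Z(\rho)$ be its scheme-theoretic centralizer, and put $\fg=\Lie(G_k)$. The {\it conjugacy class} of $\rho$ is the quotient $G_k/Z(\rho)$. We call it {\it open} if its image in the topological space of $\cH_k$ is open.

The tangent space of $\cH_k$ at $\rho$ is the space of $1$-cocycles of $H$ with values in $\fg$. Every cocycle is a coboundary. So the differential of the orbit map $G_k\to\cH_k$ induces an isomorphism
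\begin{equation}\tag{\thesubsection.1}\label{equ:tangent}
\fg/\fg^H\overset{\cong}\to T_\rho\cH_k.
\end{equation}
\end{para}

\begin{para}\label{lift}
{\it Liftings of classical torsors.} We recall the deformation theory of the smooth algebraic stack $BG$ (\cite{Il} VII, 2.4; \cite{SP} 0DLS, 0DNN). Let $\Spec R$ be an $X$-scheme, let $I\subset R$ be an ideal of square zero, and let $F_0$ be a classical $G$-torsor over $R/I$. Then $F_0$ lifts to $R$. The set $L$ of isomorphism classes of liftings is a torsor under an $R/I$-module $N_1$, and the automorphism group of each lifting is an $R/I$-module $N_0$. The modules $N_0$ and $N_1$ are functorial in $(R,I,F_0)$ and commute with flat base change.

For a geometric point of $X$, let $\ft$ be the module $N_1$ for the trivial torsor and the ring of dual numbers over $k$. This is the tangent space of $BG_k$. It is a representation of $G_k$, since $G_k$ is the automorphism group of the trivial torsor. If $R$ is a local $k$-algebra with residue field $k$, if $\fm_RI=0$ and if $F_0$ is trivial, then $N_1=\ft\otimes_kI$.

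Now suppose that $H$ acts on $\Spec R$ over $X$ preserving $I$, and acts compatibly on $F_0$. Then $N_0$ and $N_1$ are $H$-modules. Moreover $H$ acts on $L$ by affine transformations, in the sense that $H(A)$ acts on the classes of liftings over $R\otimes_{\Z}A$ for each flat $\Z$-algebra $A$.
\end{para}

\begin{lem}\label{lem:lift}
In this situation $L$ has an invariant element. If the class of a lifting $F$ is invariant, then the action of $H$ on $F_0$ lifts to $F$.
\end{lem}

\begin{proof}
For $l\in L$, the map $h\mapsto hl-l$ is a $1$-cocycle with values in $N_1$. It is a coboundary, so a translate of $l$ is invariant.

Suppose the class of $F$ is invariant. Then the action of the universal point of $H$ on $F_0\otimes\Z[C]$ lifts to $F\otimes\Z[C]$. The failure of this lifting to be an action is a $2$-cocycle with values in $N_0$. It is a coboundary, so the lifting can be corrected to an action.
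\end{proof}

\begin{prop}\label{prop:hom}
Let $\rho$ be a geometric point of $\cH$.

$(1)$ The stack $[\cH/G]$ is smooth over $X$, and $\cH$ is flat over $X$.

$(2)$ If $H$ acts trivially on $\ft$ via $\rho$, then $\cH$ is smooth over $X$ at $\rho$.

$(3)$ If the class of $\rho$ is open, then the orbit map $G_k\to\cH_k$ is flat.

$(4)$ The class of $\rho$ is reduced if and only if it is open and $\cH_k$ is smooth at $\rho$. This is the case if $\fg=\fg^H+\Lie(N)$ for some smooth subgroup $N$ of $G_k$.
\end{prop}

\begin{proof}
(1) The stack $[\cH/G]$ is algebraic and locally of finite presentation. It classifies classical $G$-torsors with an action of $H$. By \ref{lem:lift}, applied with the trivial action on $R$, it is formally smooth, and hence smooth (\cite{SP} 0DP0). The $G$-torsor $\cH\to[\cH/G]$ is flat.

(2) By (1) it suffices to treat $\cH_k$. Let $R$ be an Artinian local $k$-algebra with residue field $k$, and let $I$ be a proper ideal with $\fm_RI=0$. A deformation of $\rho$ over $R/I$ is an action of $H$ on the trivial torsor. The action of $H$ on $L$ has a fixed point, and its action on $N_1=\ft\otimes I$ is trivial. So every element of $L$ is invariant. By \ref{lem:lift} the action lifts to the trivial torsor over $R$, which means that the homomorphism lifts.

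(3) The class defines an open substack of $[\cH_k/G_k]$ with a single point, which is reduced by (1). Any morphism from the spectrum of a field to such a stack is flat (\cite{SP} Section 06ML). The orbit map is a base change of such a morphism.

(4) We use the following fact (\cite{EGA} IV, 17.11.1). If a morphism from a smooth $k$-scheme to a scheme locally of finite type is surjective on tangent spaces at a $k$-point, then the morphism is smooth at that point and the target is smooth at its image. A reduced class is smooth by homogeneity. By \eqref{equ:tangent}, the fact applies to $G_k/Z(\rho)\to\cH_k$ if the class is reduced, and to $N\to\cH_k$ if $\fg=\fg^H+\Lie(N)$. In both cases $\cH_k$ is smooth at $\rho$ and the class is open. Conversely, if the class is open, then $G_k/Z(\rho)\to\cH_k$ is a flat monomorphism by (3), and hence an open immersion. So the class is reduced if in addition $\cH_k$ is smooth at $\rho$.
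\end{proof}

\section{Induced torsors.}\label{sec:ind}

This section is devoted to the following local result.

\begin{thm}\label{thm:ind}
Let $T$ have a chart $P$ which is neat at $t$, and let $E$ be an equivariant torsor on $T_Q$ with residue $\rho_0$ at $t$. Assume that $\cHom(H_Q,G_k)$ is smooth at $\rho_0$. Then on some fppf neighbourhood of $t$ there are a homomorphism $\rho\colon H_Q\to G$ and an isomorphism $E\cong E_\rho$.
\end{thm}

In general $\rho$ cannot be prescribed in advance. We shall let it vary, and cut a slice in the product of $E$ and the space of homomorphisms. We may assume $T=\Spec A$. Write $H=H_Q$ and $T_Q=\Spec B$. The ring $B$ is graded by $Q^{\gp}/P^{\gp}$, and $B_0=A$.

\begin{lem}\label{lem:nbhd}
Let $H$ act on an algebraic space $Y$, and let $y$ be a fixed geometric point. Then there are an affine scheme $V$ with an action of $H$, an equivariant \'etale morphism $V\to Y$, and a fixed point of $V$ lifting $y$.
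\end{lem}

\begin{proof}
The argument is standard. Take an affine \'etale neighbourhood $(U,u)$ of $y$. The morphism $\cMor(H,U)\to\cMor(H,Y)$ is \'etale and equivariant for translations, and its source is an affine scheme. The orbit map $Y\to\cMor(H,Y)$ is equivariant. It is a section of the evaluation at $1$, so it is representable by schemes. The fibre product of these two maps is therefore a scheme with an action of $H$, \'etale over $Y$. The point $y$ and the constant map with value $u$ define a fixed point of it. This point has an invariant affine open neighbourhood (\cite{SP} 03JE).
\end{proof}

\begin{lem}\label{lem:luna}
Let $R$ be a graded $B$-algebra of finite presentation, and let $v$ be a fixed $k$-point of $\Spec R$ over $o$. Assume that $R$ is flat over $B$ at $v$, and that all homogeneous elements of non-zero degree vanish in the local ring of $R\otimes_Bk$ at $v$. Then, after inverting an element of $R_0$ which does not vanish at $v$, the $A$-algebra $R_0$ is flat and of finite presentation, and $R_0\otimes_AB\to R$ is bijective.
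\end{lem}

\begin{proof}
The graded $A$-algebra $R$ comes from a finitely generated subring of $A$, and taking the part of degree $0$ commutes with base change. Hence $R_0$ is of finite presentation over $A$ and $R$ is finite over $R_0$. A power of each homogeneous element has degree $0$. So $v$ is the only point of $\Spec R$ over its image in $\Spec R_0$, and likewise for $\Spec(R_0\otimes_AB)$ and for the fibres over $o$. Thus we can shrink around $v$ by inverting elements of $R_0$. In particular we may assume that $R$ is flat over $B$.

Let $\varphi\colon R_0\otimes_AB\to R$ be the natural map. The cokernel of $\varphi\otimes_Bk$ is the sum of the parts of non-zero degree of $R\otimes_Bk$, and so vanishes at $v$. By Nakayama's lemma we may assume that $\varphi$ is surjective. Its kernel $K$ is then a finitely generated graded ideal with $K_0=0$, and hence $(K\otimes_Bk)_0=0$. By flatness $K\otimes_Bk$ embeds in $R_0\otimes_Ak$, which is concentrated in degree $0$. So $K\otimes_Bk=0$, and after shrinking $K=0$.

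Finally let $W'\subset W$ be $A$-modules, and let $J$ be the kernel of $W'\otimes_AB\to W\otimes_AB$. Then $J_0=0$. The kernel of $W'\otimes_AR\to W\otimes_AR$ is $J\otimes_BR=J\otimes_AR_0$, whose part of degree $0$ vanishes. Hence $W'\otimes_AR_0\to W\otimes_AR_0$ is injective, and $R_0$ is flat.
\end{proof}

\begin{para}
We prove \ref{thm:ind}. Let $(S,s)$ be an affine \'etale neighbourhood of $\rho_0$ in $\cHom(H,G)\times_XT$, and let $\rho$ be the universal homomorphism on $S$. Put $Y=E\times_TS$. This is an algebraic space, flat and locally of finite presentation over $T_Q$ by \ref{prop:hom} (1). Let $H$ act on $Y$ by
$$h*(e,a)=(he\rho_a(h),a)\qquad(e\in E,\ a\in S).$$
The projection $Y\to T_Q$ is equivariant.

The point of $E$ used to define $\rho_0$ identifies the fibre $Y_o$ with $G_k\times S_t$, and the action becomes
$$h*(g,a)=(\rho_0(h)^{-1}g\rho_a(h),a).$$
So $y=(1,s)$ is fixed. Put $m=\dim\fg/\fg^H$. We have the following three facts.

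(a) $Y_o$ is Cohen--Macaulay of dimension $\dim G_k+m$ at $y$. Indeed, $G_k$ is Cohen--Macaulay, and $S_t$ is smooth of dimension $m$ at $s$ by the hypothesis and \eqref{equ:tangent}.

(b) The sum of the non-trivial weight spaces of $T_yY_o$ has dimension $m$. Indeed, $T_yY_o$ is an extension of the trivial representation $T_sS_t$ by $\fg$.

(c) The fixed subscheme of $Y_o$ has dimension $\dim G_k$. Indeed, it is defined by $\rho_a=g^{-1}\rho_0g$, and so it is \'etale over $G_k$.

Apply \ref{lem:nbhd} to obtain $V=\Spec R'\to Y$ and a fixed point $v$. By (b), there are homogeneous elements $z_1,\dots,z_m\in R'$ of non-zero degrees which give a basis of the sum of the non-trivial weight spaces of the cotangent space of $V_o$ at $v$. Put $R=R'/(z_1,\dots,z_m)$.

Let $\fm$ be the maximal ideal of $v$ in $R\otimes_Bk$. The group $H$ acts trivially on $\fm/\fm^2$, and hence on $(R\otimes_Bk)/\fm^i$ for all $i$. By Krull's intersection theorem, all homogeneous elements of non-zero degree vanish in the local ring of $R\otimes_Bk$ at $v$. So near $v$ the scheme $\Spec(R\otimes_Bk)$ is the fixed subscheme of $V_o$, and it has dimension at most $\dim G_k$ by (c). By (a), the sequence $z_1,\dots,z_m$ is therefore regular in $\cO_{V_o,v}$. Hence $R$ is flat over $B$ at $v$ (\cite{EGA} IV, 11.3.8).

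Now \ref{lem:luna} applies. After shrinking, $T'=\Spec R_0$ is an fppf neighbourhood of $t$, and $\Spec R=T'_Q$. We have an equivariant $T_Q$-morphism $T'_Q\to E\times_TS$. Its second component is invariant, so it factors through $T'$, because $S$ is affine. This gives a homomorphism $\rho\colon H\to G$ over $T'$. Its first component is a section $\sigma$ of $E$ over $T'_Q$ with $\sigma(hz)=h\sigma(z)\rho(h)$. Then $(z,g)\mapsto\sigma(z)g$ is an isomorphism $E_\rho\to E$ over $T'$. \qed
\end{para}

\section{Flat groups.}\label{sec:flat}

Our main result is

\begin{thm}\label{thm:flat}
Let $X$ be any fs log scheme, and let $G$ be a flat group scheme, locally of finite presentation over the underlying scheme of $X$.

$(1)$ The following are equivalent.

{\rm (i)} $\kappa\colon\cK(G)\to R^1\ep_*G$ is surjective.

{\rm (ii)} $\cHom(\mu_n,G)$ is smooth over $X$ for all $n\ge1$.

{\rm (iii)} $\cHom(\mu_n^r,G)$ is smooth over $X$ for all $n,r\ge1$.

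{\rm (iv)} For each geometric fibre $G_k$ and each $n\ge1$, every homomorphism $\mu_n\to G_k$ acts trivially on the tangent space $\ft$ of $BG_k$.

$(2)$ $\kappa$ is injective if and only if, for each geometric fibre $G_k$ and all $n,r\ge1$, the conjugacy class of every $\rho\colon\mu_n^r\to G_k$ is open.

$(3)$ $\kappa$ is bijective if and only if $G_k/Z(\rho)$ is reduced for every such $\rho$.
\end{thm}

Part (3) follows from (1), (2) and \ref{prop:hom} (1), (4).

\begin{para}
We prove (1). If (iv) holds, then every $\mu_n^r\to G_k$ acts trivially on $\ft$, and (iii) follows from \ref{prop:hom} (2). Clearly (iii) implies (ii), and (iii) implies (i) by \ref{lem:SI} and \ref{thm:ind}.

Suppose that $\rho\colon\mu_n\to G_k$ acts non-trivially on $\ft$. We show that both (i) and (ii) fail. Let $T=\Spec k$ be the log point with $P=\N^2$ (see \ref{conv}), and put
$$Q=\{(a/n,b/n)\ ;\ a,b\in\N,\ a+b\equiv0\bmod n\}.$$
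Then $H_Q=\mu_n$ and $T_Q=\Spec(k\oplus I)$, where $I$ has a basis consisting of the monomials $(a/n,(n-a)/n)$ with $0<a<n$. We have $I^2=0$, and every non-trivial character of $\mu_n$ occurs in $I$.

Let $F_0$ be the fibre of $E_\rho$ at $o$, and consider its liftings to $T_Q$. The class of the trivial lifting is invariant, and $N_1=\ft\otimes I$ contains a non-zero invariant vector. By \ref{lem:lift}, there is an equivariant torsor $E$ on $T_Q$ with residue $\rho$ which is a non-trivial lifting of $F_0$. The underlying classical torsor of $E$ has no section. For a section, multiplied by an element of $G(k)$, would extend the given trivialization of $F_0$.

Every fppf neighbourhood of the point of $T$ has a section. If (i) held, then (S) would give $E\cong E_{\rho'}$ over $T$ for some $\rho'$. If (ii) held, \ref{thm:ind} would give the same. Comparing residues, we would get $E\cong E_\rho$. By \ref{equiv} this would be an isomorphism of equivariant torsors on $T_Q$. But the underlying torsor of $E_\rho$ is trivial, a contradiction.
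\end{para}

\begin{para}\label{transporter}
We prove the ``if'' part of (2). Let $\rho,\rho'$ be as in (I), and put $\cH=\cHom(H_n,G)$. The residues $\rho_t$ and $\rho'_t$ are conjugate. The orbit map $G_T\to\cH_T$ of $\rho$ is flat on each geometric fibre by \ref{prop:hom} (3). Since $G$ is flat, the orbit map is flat (\cite{EGA} IV, 11.3.10). Its base change along $\rho'\colon T\to\cH_T$ is flat and locally of finite presentation over $T$, and has a point over $t$. On it $\rho$ and $\rho'$ are conjugate. This proves (I).
\end{para}

\begin{para}\label{onlyif}
We prove the ``only if'' part of (2). Put $H=\mu_n^r$ and let $\rho_0\colon H\to G_k$ be a homomorphism. Let $(S,s)$ be an affine \'etale neighbourhood of $\rho_0$ in $\cHom(H,G_k)$, with universal homomorphism $\rho$. Let $T=S\times\mathbb A^r$, with the chart $P=\N^r$ given by the coordinates, and let $Q=P^{1/n}$.

Let $W$ be the functor on $T$-schemes of isomorphisms between the equivariant torsors $E_{\rho_0}$ and $E_\rho$. It is the equalizer of two maps from $\cMor_T(T_Q,G)$ to $\cMor_T(H\times T_Q,G)$. Since $T_Q\to T$ is finite free, $W$ is an algebraic space locally of finite presentation over $T$. Over $U=S\times\Gm^r$ the morphism $T_Q\to T$ is a classical torsor. So $W_U$ is fppf locally isomorphic to $G_U$, and is flat over $U$. The identity map defines a section $\sigma\colon\{s\}\times\mathbb A^r\to W$.

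Apply (I) to an \'etale neighbourhood of $\sigma(0)$ in $W$, with the log structure pulled back from $T$. We obtain an fppf neighbourhood $W'\to W$ of $\sigma(0)$ on which $\rho$ and $\rho_0$ are conjugate. The image of $W'$ in $W$ is open, so it contains $\sigma(a)$ for some $a\in\Gm^r(k)$. The morphism $W'_U\to S$ is flat and locally of finite presentation, so its image is an open neighbourhood of $s$. All points of this image lie over the class of $\rho_0$. By homogeneity the class is open. This completes the proof of \ref{thm:flat}. \qed
\end{para}

\begin{cor}\label{cor:nilp}
Assume that each geometric fibre of $G$ has a smooth closed normal subgroup with nilpotent quotient. Then $\kappa$ is bijective.
\end{cor}

\begin{proof}
There is a chain $N=Z_0\subset\dots\subset Z_c=G_k$ of closed normal subgroups with $N$ smooth and $Z_i/Z_{i-1}$ central in $G_k/Z_{i-1}$. For any homomorphism $H=\mu_n^r\to G_k$, the action of $H$ on $\Lie(Z_i)/\Lie(Z_{i-1})\subset\Lie(Z_i/Z_{i-1})$ is trivial. Hence $\fg=\fg^H+\Lie(N)$. Apply \ref{prop:hom} (4) and \ref{thm:flat} (3).
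\end{proof}

\begin{cor}\label{cor:residue}
The map $\kappa$ is bijective if and only if, for all $T$ and $t$ as in $\ref{lem:SI}$, any two $G$-torsors on $T^{\log}_{\fl}$ with conjugate residues at $t$ are isomorphic on an fppf neighbourhood of $t$.
\end{cor}

\begin{proof}
If $\kappa$ is bijective, both torsors are induced near $t$, and the two homomorphisms are conjugate near $t$ by the argument of \ref{transporter}.

Conversely, assume the stated property. By \ref{prop:hom} (1), every residue extends to a homomorphism on an fppf neighbourhood of $t$. This gives (S). Next let $S$, $s$, $\rho$, $\rho_0$ be as in \ref{onlyif}. Give $S$ the chart $\N^r\to\cO_S$ which sends all generators to $0$; it is neat at every point. Then $E_\rho\cong E_{\rho_0}$ on an fppf neighbourhood of $s$. Comparing residues at all points of this neighbourhood shows that the class of $\rho_0$ is open. So $\kappa$ is injective by \ref{thm:flat} (2).
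\end{proof}

\begin{para}
{\it Examples.} We work over an algebraically closed field of characteristic $p>0$.

(1) Let $G$ be the Frobenius kernel of $GL_2$. Then $\cHom(\mu_n,G)$ is the open and closed part of the smooth scheme $\cHom(\mu_n,GL_2)$ where all weights are killed by $p$. It has positive dimension for $n=p$, whereas all conjugacy classes are finite. So $\kappa$ is surjective but not injective.

(2) Let $p$ be odd and let $G=\mu_p\rtimes\Z/2$, where $\Z/2$ acts by inversion. Each $\cHom(\mu_n^r,G)$ has finitely many points, and the class of the inclusion of $\mu_2=\Z/2$ is isomorphic to $\mu_p$. So $\kappa$ is injective but not surjective, although $G$ is linearly reductive.

(3) In \ref{thm:flat} (3) it is not enough to take $r=1$. Let $H=\mu_p^2$, and let $V$ be the sum of the non-trivial characters of $H$, with coordinates $u_\chi$. Let $V'\subset V$ be defined by $\sum u_\chi^p=0$, and put $G=V'\rtimes H$. Up to the automorphisms of $G$ induced by $V(k)$, each $\rho\colon\mu_n^r\to G$ has image in $H$, and then its class is $V'/(V'\cap V^\rho)$. If $\rho$ is not onto $H$, for instance if $r=1$, this is the smooth group $V/V^\rho$. If $\rho$ is onto $H$, it is the non-reduced group $V'$.
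\end{para}

\section{Finite groups.}\label{sec:finite}

From now on $G$ need not be flat. For finite groups we obtain a complete answer.

\begin{thm}\label{thm:finite}
Let the underlying scheme of $X$ be locally Noetherian, and let $G$ be a finite group scheme over it. Then $\kappa$ is bijective if and only if the following two conditions hold.

{\rm (i)} $G$ is flat over $X$ at every point of the unit section.

{\rm (ii)} Each geometric fibre of $G$ has an \'etale normal subgroup with nilpotent quotient.
\end{thm}

For example, $\kappa$ is not bijective for the finite commutative subgroup of $\mathbb G_a$ over $\mathbb F_p[a]$ defined by $x^p=ax=0$.

\begin{para}
We prove that (i) and (ii) are sufficient. The data in (S) and (I) are of finite presentation, so we may replace $T$ by its strict henselization $\Spec A$ at $t$. Then $G_A$ is a finite disjoint union of local schemes $G_\gamma$, and the component $G_1$ of the unit is flat. Let $G'$ be the union of the flat components.

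We claim that $G(A')=G'(A')$ for every finite local $A$-algebra $A'$ which contains $A$. Indeed, translation by a point of $G_\gamma(A')$ gives $G_1\otimes A'\cong G_\gamma\otimes A'$. So a minimal set of generators of the $A$-module $\cO(G_\gamma)$ becomes a basis over $A'$, and is therefore a basis over $A$.

The claim applies to the local factors of finite flat $A$-algebras. Hence $G'$ is a subgroup, and every homomorphism $H_n\to G$ over $A$ factors through $G'$. The claim also applies to the local factors of finite flat algebras over the strictly local ring $B=\cO(T_n)$. Every fppf covering of $\Spec B$ is refined by a finite flat one (\cite{EGA} IV, 17.16.2, 18.5.11). So equivariant torsors on $T_n$, and isomorphisms between them, are described by points with values in finite flat $B$-algebras. They are therefore the same for $G$ and for $G'$. The geometric fibres of $G'$ are subgroups of those of $G$, so they satisfy (ii). Now \ref{cor:nilp} for $G'$ gives (S) and (I).
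\end{para}

\begin{para}
We prove that (ii) is necessary. If $\kappa$ is bijective for $G$, it is so for each geometric fibre $G_k$. In characteristic $0$, $G_k$ is \'etale. Let the characteristic be $p>0$, and write $G_k=G^0\rtimes\Gamma$ with $G^0$ infinitesimal and $\Gamma=G(k)$. By \ref{thm:flat} (3), every diagonalizable subgroup of $G_k$ centralizes $G^0$.

Let $N\subset\Gamma$ be generated by the elements of order prime to $p$. It centralizes $G^0$, so it is normal in $G_k$, and $\Gamma/N$ is a $p$-group. Let $D$ be the largest diagonalizable subgroup of the centre of $G^0$. It contains every diagonalizable subgroup of $G^0$. An extension of $\mu_p$ by $D$ is diagonalizable (\cite{SGA3} XVII, 7.1.1). So $G^0/D$ contains no copy of $\mu_p$, and is therefore unipotent (\cite{SGA3} XVII, 4.3.1). Hence $G_k/ND$ is unipotent, and so nilpotent. Finally, $G_k$ acts on the character group of $D$, which is a finite $p$-group, through the $p$-group $\Gamma/N$. Thus $D$ has a $G_k$-stable filtration with trivial action on the quotients. Therefore $G_k/N$ is nilpotent.
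\end{para}

In the remaining paragraphs we show that (S) implies (i). Near a point of residue characteristic $0$, the group $G$ is unramified, so its unit section is an open immersion and (i) holds. For the other points, by the local criterion of flatness and \cite{EGA} $0_{\mathrm{III}}$, 10.3.1, it suffices to prove the following. Let $R$ be an Artinian local ring over $X$ with algebraically closed residue field $k$ of characteristic $p>0$. Then $G_R$ is flat at the unit point. We do this by gluing a versal torsor under $G_k$ to the trivial torsor over $R$.

\begin{para}\label{versal}
Embed $G^0\subset G_k$, the unit component, in some $GL_l$, and complete $GL_l\to GL_l/G^0$ at the origin. Both schemes are smooth. We obtain a $G^0$-torsor $\Spec\cO\to\Spec k[[y]]$, where $y=(y_1,\dots,y_d)$ and $\cO$ is a regular local ring. Let $F$ be the induced $G_k$-torsor over $k[[y]]$. It is a disjoint union of copies of $\Spec\cO$, and so it is regular of dimension $d$.

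Choose $q=p^e>1$ such that the $e$-th Frobenius morphism kills $G^0$. The $q$-th powers of the elements of $\cO$ are invariant. Hence $\cO$ embeds over $k[[y]]$ in $k[[u]]$, where $u_i^q=y_i$. This gives a section of $F$ over $k[[u]]$.

Let $H=\mu_q^d$ act on $k[[u]]$, the degree of $u_i$ being the $i$-th basis vector of $(\Z/q)^d$. By means of the section, the natural action of $H$ on the pullback of $F$ is described by a cocycle
$$c\in G(k[[u]]\otimes\cO(H)).$$
We have $c\equiv1\bmod(u)$, because $H$ acts trivially on the closed fibre.
\end{para}

\begin{para}\label{glue}
Let $a_1,\dots,a_m$ generate the maximal ideal of $R$. Put
$$B'=R[v_{ij}]/(v_{ij}^q-a_j)\qquad(1\le i\le d,\ 1\le j\le m),$$
where $v_{ij}$ has the same degree as $u_i$. The part $A'$ of degree $0$ is a finite free local $R$-algebra with residue field $k$. Put $A=A'\times_kk[[y]]$. This is a complete Noetherian local $R$-algebra.

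Let $Q$ be the free monoid on the letters $u_i$, $v_{ij}$, and let $P$ be its submonoid of degree $0$. Then $H_Q=H$. Map $Q$ to $B'\times_kk[[u]]$ by $u_i\mapsto(0,u_i)$ and $v_{ij}\mapsto(v_{ij},0)$. This induces a chart $P\to A$ for a log structure on $T=\Spec A$, neat at the closed point. It also induces graded homomorphisms from $B=\cO(T_Q)$ to $B'$ and to $k[[u]]$.

The element $v_{ij}^{q-1}u_i$ of $P$ maps to $0$ in $A$. Hence, in $B$,
$$a_ju_i=v_{ij}\cdot v_{ij}^{q-1}u_i=0.$$
So the map $R[[y]]\to A$ extends to a graded homomorphism
$$R\times_kk[[u]]=R[[u]]/(a_ju_i)\to B.$$
The trivial cocycle over $R$ and the cocycle $c$ glue to a cocycle over $R\times_kk[[u]]$. Its image over $B$ defines an equivariant torsor $E$ on $T_Q$ with trivial residue. The pullback of $E$ to $B'$ is the trivial equivariant torsor, and its pullback to $k[[u]]$ is the pullback of $F$.
\end{para}

\begin{para}
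By (S), there is a finite flat local $A$-algebra $\tilde A$ over which $E\cong E_\rho$ for some $\rho\colon H_n\to G$. The closed fibre of $\rho$ is trivial. If $\rho$ is trivial modulo $\fm_{\tilde A}^i$, then modulo $\fm_{\tilde A}^{i+1}$ it is given by a homomorphism from $H_n$ to a vector group, which is zero. So $\rho$ is trivial, and $E$ has an invariant section over $\tilde A\otimes_AB$.

Pulling this section back along $B\to B'$ and $B\to k[[u]]$, and using invariance, we obtain morphisms
$$g\colon\Spec(\tilde A\otimes_AA')\to G_{A'},\qquad f\colon\Spec(\tilde A\otimes_Ak[[y]])\to F$$
over $A'$ and $k[[y]]$ respectively. They have the same closed fibre $\Spec(\tilde A\otimes_Ak)\to G_k$.

The morphism $f$ is finite, its source is Cohen--Macaulay of dimension $d$, and its target is regular of dimension $d$. So $f$ is flat (\cite{EGA} IV, 6.1.5), and hence the closed fibre of $g$ is flat. The source of $g$ is flat over $A'$. By the fibrewise criterion (\cite{EGA} IV, 11.3.10), $G_{A'}$ is flat over $A'$ at the image of $g$. After the faithfully flat base change $R\to\tilde A\otimes_AA'$, translation by $g^{-1}$ carries this point to the unit point. Hence $G_R$ is flat at the unit point. This completes the proof of \ref{thm:finite}. \qed
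\end{para}

\section{Characteristic zero.}\label{sec:zero}

In characteristic zero neither of the obstructions met above occurs.

\begin{thm}\label{thm:zero}
Let $X$ be an fs log scheme over $\Q$, and let $G$ be any group scheme of finite presentation over its underlying scheme. Then $\kappa$ is bijective.
\end{thm}

\begin{para}
We verify (S) and (I), and we may take $T$ affine. An equivariant torsor is given by an affine fppf covering of $T_n$ and a cocycle with values in $G$. So all the data come from a scheme of finite type over $\Q$, and we may assume that $T$ is such a scheme. Let $A$ be the completion of its strict henselization at $t$. We now write $k$ for the residue field of $A$, which is algebraically closed. By Popescu's theorem (\cite{SP} 07GC), $A$ is a filtered inductive limit of smooth $\cO(T)$-algebras. So it suffices to obtain the conclusions of (S) and (I) over $A$ itself.

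Let therefore $T=\Spec A$ and $T_n=\Spec B$. The group $H_n$ is a constant group $\Gamma$, and $B$ is local with residue field $k$. We have to prove the following.

(a) Every classical $G$-torsor over $B$ is trivial.

(b) The map $\Hom(\Gamma,G(A))/G(A)=H^1(\Gamma,G(A))\to H^1(\Gamma,G(B))$ is bijective.
\end{para}

\begin{para}
{\it The exponential map.} Let $J$ be the ideal of the unit section in the local ring $\cO$ of $G_A$ at the closed unit point, and put $\omega=J/J^2$. For a finite local $A$-algebra $R$ and a proper ideal $I\subset R$, put $G(I)=\Ker(G(R)\to G(R/I))$. There is a bijection
$$\exp\colon\Hom_A(\omega,I)\to G(I),$$
functorial in $(R,I)$. We recall why flatness is not needed for this.

By completeness we may assume that $R$ is Artinian. The $A$-linear maps $\cO\to R$ which kill a power of $J$ form a $\Q$-algebra under convolution. Its unit is the unit point $e$. Composition with the multiplication $\cO\otimes_A\cO\to\cO$ is a homomorphism of convolution algebras. A map $\phi\equiv e\bmod I$ lies in $G(I)$ exactly when this homomorphism sends it to $\phi\otimes\phi$. A map $D$ with values in $I$ lies in $\Hom_A(\omega,I)$ exactly when it is sent to $D\otimes e+e\otimes D$. The series $\exp$ and $\log$ interchange these two conditions.

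If $D$ and $D'$ have values in $I$, then $\exp(D)\exp(D')\equiv\exp(D+D')$ modulo $I^2$. So for $I^2\subset I'\subset I$ we have an isomorphism of groups
\begin{equation}\tag{\thesubsection.1}\label{equ:gr}
G(I)/G(I')\cong\Hom_A(\omega,I)/\Hom_A(\omega,I').
\end{equation}
\end{para}

\begin{para}
We prove (a). The torsor is trivial over some finite free local $B$-algebra $B'$, so it is given by a cocycle $g\in G(B'')$, where $B''=B'\otimes_BB'$. The ring $B''$ is local and $g$ is trivial on the diagonal. So $g\in G(\fm_{B''})$.

Choose a $B$-linear map $\sigma\colon B'\to B$ lifting the residue map $B'\to k$, and put
$$h=\exp\big((1\otimes\sigma)\circ\log g\big)\in G(\fm_{B'}).$$
Modulo $\fm_B$, the map $1\otimes\sigma$ is a ring homomorphism, and $h$ is the image of $g$ under it. By the cocycle identity, $g$ is congruent modulo $\fm_B$ to the coboundary of $h$. So we may assume $g\in G(\fm_BB'')$.

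For $i\ge1$ put $L_i=\Hom_A(\omega,\fm_B^i)/\Hom_A(\omega,\fm_B^{i+1})$. For each finite flat local $B$-algebra $R$, \eqref{equ:gr} gives
$$G(\fm_B^iR)/G(\fm_B^{i+1}R)\cong L_i\otimes_BR.$$
By faithfully flat descent for modules, a cocycle in $G(\fm_B^iB'')$ can be moved into $G(\fm_B^{i+1}B'')$ by an element of $G(\fm_B^iB')$. The product of these elements converges and trivializes $g$.
\end{para}

\begin{para}
We prove (b). Let $\overline G$ be the image of $G(B)$ in $G(k)$. The group $\Gamma$ acts trivially on it. For $R=A$ and for $R=B$, the group $G(\fm_R)$ is complete for the filtration by the subgroups $G(\fm_R^i)$, which are $\Gamma$-stable and normal in $G(R)$. By \eqref{equ:gr} the successive quotients are $\Q$-vector spaces. So their $H^1$ and $H^2$ vanish for every action of $\Gamma$.

By successive approximation, $H^1(\Gamma,G(\fm_R))$ is trivial, and it remains so after twisting by any cocycle with values in $G(R)$. In particular $G(A)=G(B)^\Gamma$ maps onto $\overline G$. It also follows that $H^1(\Gamma,G(R))\to H^1(\Gamma,\overline G)$ is injective. This map is surjective, because the vanishing of $H^2$ allows cocycles to be lifted step by step. Thus both sides of the map in (b) are identified with $H^1(\Gamma,\overline G)$. This completes the proof of \ref{thm:zero}. \qed
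\end{para}

\end{document}
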